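\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Ap}{\mathbf{A}}
\newcommand{\Dp}{\mathbf{D}}
\newcommand{\ONE}{\mathds{1}}
\newcommand{\un}{\underline}
\newcommand{\sm}{\setminus}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Tutte polynomials for all oriented matroids}
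\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $A$-polynomial $\Ap_N(q,y,z)$ of Awan and Bernardi generalizes the Tutte polynomial to regular oriented matroids. We remove the regularity hypothesis. We extend $\Ap_N$ to all oriented matroids, realizable or not, in a way that preserves
\begin{itemize}
\item its three relations to the Tutte polynomial and its deletion-contraction relations,
\item its reciprocity theorem, and the enumeration of acyclic and totally cyclic reorientations,
\item its duality relations at $q=-1$ and $q=3$,
\end{itemize}
and we classify all such extensions.

We also construct a second Tutte polynomial for all oriented matroids, characterized by conditions of Kazhdan--Lusztig type. It satisfies a duality relation for every $q$ and has non-negative coefficients for large $q$. No extension of the $A$-polynomial has either property. Lastly, we answer a question of Awan and Bernardi by showing that the $A$-polynomial of a digraph does not determine its number of $B$-flows.
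\end{abstract}

\maketitle

\section{Introduction}
The Tutte polynomial of a matroid carries no information about any particular orientation. Awan and Bernardi~\cite{AB} introduced a generalization which does, for regular oriented matroids. The purpose of this article is to carry their theory over to arbitrary oriented matroids.\\

Let $N$ be a regular oriented matroid on a ground set $E$. Its \emph{$q$-coflows} are the maps $f:E\to\ZZ/q\ZZ$ whose signed sum along every circuit vanishes. For $q$ odd, let $B=\{1,\ldots,\frac{q-1}{2}\}\subset \ZZ/q\ZZ$. It is proved in~\cite{AB} that
\begin{equation}\label{eq:defA}
\Ap_N(q,y,z)=\sum_{f~q\text{-coflow}}y^{|f^{-1}(B)|}\,z^{|f^{-1}(-B)|}
\end{equation}
is given by a polynomial in $q,y,z$, the \emph{$A$-polynomial}. It is related to the Tutte polynomial in three ways, it obeys a reciprocity law under $q\mapsto -q$, and at $q=-1$ it detects whether $N$ is acyclic or totally cyclic.

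Regularity enters both the definition and the proofs. Polynomiality and reciprocity come from the Ehrhart theory of polytopes defined by totally unimodular matrices, and the sum~\eqref{eq:defA} is already unrelated to the Tutte polynomial for the uniform matroid $U_{2,4}$~\cite[Example 4.6]{AB}. Nevertheless, we show that the conclusions do not need regularity. Our results, stated precisely in Section~\ref{sec:results}, are the following.
\begin{itemize}
\item The $A$-polynomial extends to all oriented matroids, together with its relations to the Tutte polynomial, its deletion-contraction relations, its expansions, its reciprocity law and both of its duality relations (Theorem~\ref{thm:main}). The extension is not unique, and we describe all the possibilities (Theorem~\ref{thm:classification}).
\item There is a second invariant $\Dp_N(q,y,z)$ of all oriented matroids, which has the same relations to the Tutte polynomial and the same value at $q=-1$, and for which $\Dp_N$ and $\Dp_{N^*}$ are equal up to a change of variables for \emph{every} $q$ (Theorem~\ref{thm:selfdual}).
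\item Theorem~\ref{thm:main} is sharp in two respects. For an extension of $\Ap$, the duality relation can only hold at $q\in\{-1,1,3\}$. Moreover every extension has a coefficient which is negative for all large $q$, so none is given by a counting formula like~\eqref{eq:defA} (Theorem~\ref{thm:limits}).
\item Two digraphs can have the same $A$-polynomial and different numbers of flows with values in $B$ (Theorem~\ref{thm:Bflows}). This answers a question from the introduction of~\cite{AB}.
\end{itemize}

The method is to isolate the part of the invariant which changes sign whenever one element is reoriented. We call it the \emph{parity function}. It determines the whole invariant, and the deletion-contraction relations reduce to a single rule about parallel elements. Parity functions can be multiplied, and Ehrhart reciprocity turns out to be multiplication by a fixed involution, which exists for all oriented matroids. The resulting equation can be solved by induction on the size of the ground set.\\

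\noindent\textbf{Related works.}
The closest work is~\cite{AB}, whose results on regular oriented matroids are an input to our proof. We know of no earlier extension of the $A$-polynomial beyond the regular case. The $B$-polynomial of~\cite{AB1} is an invariant of digraphs but not of their oriented matroids, and the NL-flow polynomial of~\cite{AHW} is based on a different notion of flow. The orientation activities of Las Vergnas~\cite{LV} make sense for all oriented matroids, but they depend on an ordering of the ground set, and their generating function is the Tutte polynomial of the underlying matroid.

Several of our tools have precedents. The involution mentioned above is, up to sign, the \emph{odd-even invariant} of Lawrence; see~\cite{EL,KL}. Our product is modeled on the convolution formula of Kook, Reiner and Stanton~\cite{KRS} and on Kung's multiplication identity~\cite{Kung}. The recursion defining $\Dp_N$ is adapted from Kazhdan--Lusztig--Stanley theory~\cite{Stanley,EPW}. The form of our duality relation is that of the MacWilliams identity for quadratic residue weight enumerators of linear codes, given by Kaplan and Petrow~\cite{KP}. Those enumerators require a representation over a finite field, and are not polynomial in $q$ in general.\\

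\noindent\textbf{Outline.}
Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:results} contains the definitions and the statements. In Section~\ref{sec:parity} we introduce parity functions and derive the relations to the Tutte polynomial. In Section~\ref{sec:recip} we translate reciprocity and duality into this language. The extension of the $A$-polynomial is built in Section~\ref{sec:existence}, and the self-dual polynomial in Section~\ref{sec:selfdual}. The negative results are proved in Section~\ref{sec:limits}, and Section~\ref{sec:conclusion} lists some questions.

\section{Notation and background on oriented matroids}\label{sec:notation}
We refer to~\cite{BLSWZ} for the standard facts below. The symbol $\ONE_C$ is the indicator of a condition $C$, and $[y^k]P$ is the coefficient of $y^k$ in $P$.

\subsection{Minors and pairs}
The ground set of an oriented matroid $N$ is denoted by $E$, and $|E|$ is the \emph{size} of $N$. We write $\un N$ for the underlying matroid and $N^*$ for the dual. For $I\subseteq E$, we write $N_{\sm I}$, $N_{/I}$, $N_{|I}$ and ${}_{-I}N$ for the deletion, contraction, restriction and reorientation. Let $d(I)=d_N(I)=\rk(N)-\rk(N_{\sm I})$. For disjoint sets $I,J$,
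\begin{equation}\label{eq:d}
d_{N_{/J}}(I)=d_N(I)\qquad\text{and}\qquad d_N(I\cup J)=d_N(J)+d_{N_{\sm J}}(I).
\end{equation}

A \emph{parallel pair} is a circuit of $\un N$ of size 2, and a \emph{series pair} is a cocircuit of size 2. The \emph{sign} of such a pair is the product of the two signs in a signed circuit (respectively, cocircuit) supported on it. An \emph{opposite pair} is a parallel pair of sign $+1$. In a minor containing both of its elements, a parallel pair is either a parallel pair of the same sign or a pair of loops. The dual statement holds for series pairs. We denote by $\overleftrightarrow{N}$ the oriented matroid obtained by adding an element opposite to each element of $N$ (a loop is replaced by two loops).

We call $N$ \emph{prime} if it is non-empty, connected, and has no parallel pair. We call it \emph{irreducible} if both $N$ and $N^*$ are prime. A \emph{class} is a collection of oriented matroids closed under isomorphism, minors, reorientation and duality. We use the class $\mO$ of all oriented matroids, the class $\mO_n$ of those of size at most $n$, and the class $\mR$ of regular ones.

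\subsection{Covectors}
Let $\mL(N)\subseteq\{0,1,-1\}^E$ be the set of covectors of $N$, and let $X^0$ be the zero set of a covector $X$. The sets $X^0$ are exactly the flats. The covectors of $N_{\sm a}$ are the restrictions of the covectors of $N$, and those of $N_{/a}$ are the restrictions of the covectors with $X_a=0$.

Each element lies in a positive circuit or in a positive cocircuit, and never in both. We call $N$ \emph{totally cyclic} if all its elements are of the first kind, and \emph{acyclic} if all are of the second kind, that is, if $(1,\ldots,1)\in\mL(N)$. There is exactly one set $F\subseteq E$ such that $N_{|F}$ is totally cyclic and $N_{/F}$ is acyclic, namely the union of the positive circuits.

The non-negative covectors form an interval $[0,Y]$ in the face lattice of $N$, and $Y=0$ exactly when $N$ is totally cyclic. This lattice is Eulerian~\cite[Section 4.3]{BLSWZ}, so
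\begin{equation}\label{eq:Euler}
\sum_{X\in\mL(N),~X\geq 0}(-1)^{\rk(N)-\rk(X^0)}=\ONE_{N\text{ totally cyclic}}.
\end{equation}

\subsection{The Potts polynomial}
Following~\cite{AB}, we use the Tutte polynomial $T_M$ of a matroid $M$ in the equivalent form
\begin{equation}\label{eq:Potts}
P_M(q,y)=\sum_{J\subseteq E}y^{|E\sm J|}(1-y)^{|J|}q^{\rk(M)-\rk(J)}
=y^{|E|}\Big(\frac{1-y}{y}\Big)^{\rk(M)}T_M\Big(1+\frac{qy}{1-y},\frac1y\Big).
\end{equation}
If $M$ is regular, then $P_M(q,y)$ counts the $q$-coflows of any orientation of $M$ according to the size of their support~\cite[Lemma 4.2]{AB}.

\section{Oriented Tutte invariants and statement of the results}\label{sec:results}
In this section we list the properties of the $A$-polynomial which we want to preserve, and state our theorems.

\subsection{Oriented Tutte invariants}
Let $N\mapsto\Phi_N\in\QQ[q,y,z]$ be an isomorphism invariant defined on a class. Its \emph{strict} and \emph{weak characteristic polynomials} are
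\[\chi_N^>(q)=[y^{|E|}]\Phi_N(q,y,0)\qquad\text{and}\qquad\chi_N^\geq(q)=\Phi_N(q,1,0).\]

\begin{defn}
We call $\Phi$ an \emph{oriented Tutte invariant} if the following hold for all $N$ in the class.
\begin{enumerate}
\item[(T1)] $\Phi_N=1$ if $N$ is empty, and $\Phi_N=\Phi_{N_1}\Phi_{N_2}$ if $N=N_1\oplus N_2$.
\item[(T2)] $\Phi_N+\Phi_{{}_{-a}N}=(y+z)\,q^{d(a)}\,\Phi_{N_{\sm a}}+(2-y-z)\,\Phi_{N_{/a}}$ for every $a\in E$.
\item[(T3)] $\Phi_N=yz\,q^{d(e)}\,\Phi_{N_{\sm e}}+(1-yz)\,\Phi_{N_{/e}}$ for every opposite pair $e$.
\item[(T4)] $\Phi_N=\sum_{R\uplus S\uplus T=E}y^{|S|}z^{|T|}\,\chi^>_{{}_{-T}N_{/R}}(q)$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:Tutte}
Every oriented Tutte invariant on $\mO$ is symmetric in $y$ and $z$, and satisfies
\begin{equation}\label{eq:three}
\Phi_N(q,y,y)=P_{\un N}(q,y),\qquad \Phi_{\overleftrightarrow{N}}=P_{\un N}(q,yz),\qquad
\frac1{2^{|E|}}\sum_{T\subseteq E}\Phi_{{}_{-T}N}=P_{\un N}\Big(q,\frac{y+z}{2}\Big).
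\end{equation}
Moreover, with $x=1+y+z$ and sums over the partitions $R\uplus S\uplus T=E$,
\begin{align}
\sum y^{|S|}z^{|T|}q^{d(R)}\chi^>_{{}_{-T}N_{\sm R}}(q)&=\Phi_N(q,1+y,1+z),\label{eq:exp1}\\
\sum y^{|S|}z^{|T|}q^{d(R)}\chi^\geq_{{}_{-T}N_{\sm R}}(q)&=x^{|E|}\,\Phi_N\big(q,(1+y)/x,(1+z)/x\big),\label{eq:exp2}\\
\sum y^{|S|}z^{|T|}\chi^\geq_{{}_{-T}N_{/R}}(q)&=x^{|E|}\,\Phi_N(q,y/x,z/x).\label{eq:exp3}
\end{align}
\end{prop}

We consider three further properties, each required for all $N$ in the class. We say that $\Phi$ \emph{detects cyclicity} if
\begin{equation}\label{eq:detect}
\chi^>_N(-1)=(-1)^{\rk(N)}\ONE_{N\text{ acyclic}}\qquad\text{and}\qquad\chi^\geq_N(-1)=\ONE_{N\text{ totally cyclic}}.
\end{equation}
In this case, setting $q=-1$ in (T4) and~\eqref{eq:exp1}--\eqref{eq:exp3} gives the four generating functions of~\cite[Theorem 7.4]{AB}. For instance,
\[(-1)^{\rk(N)}\Phi_N(-1,1+y,1+z)=\sum_{\substack{R\uplus S\uplus T=E\\ {}_{-T}N_{\sm R}\text{ acyclic}}}y^{|S|}z^{|T|}.\]
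We say that $\Phi$ satisfies \emph{reciprocity} if
\begin{equation}\label{eq:recip}
\chi_N^\geq(-q)=\sum_{F\subseteq E,~N_{|F}\text{ totally cyclic}}(-1)^{\rk(N_{/F})}\chi^>_{N_{/F}}(q).
\end{equation}
Only flats $F$ contribute, because $\chi^>$ vanishes in the presence of a loop (see Lemma~\ref{lem:Z}). Lastly, for $q\neq0$, let $\omega,\bar\omega=\frac{-1\pm\sqrt{-q}}{2}$ and $\Delta=1+\frac{q-1}{2}(y+z)$. We say that $\Phi$ satisfies \emph{duality at $q$} if
\begin{equation}\label{eq:duality}
\Phi_N(q,y,z)=\frac{\Delta^{|E|}}{q^{\rk(N^*)}}\,\Phi_{N^*}\Big(q,\frac{1+\omega y+\bar\omega z}{\Delta},\frac{1+\bar\omega y+\omega z}{\Delta}\Big).
\end{equation}
For $q=-1$ and $q=3$ these are the two duality relations of~\cite{AB}. We use the following results from that article.

\begin{thm}[{\cite[Theorems 3.2, 5.3, 7.1, Proposition 3.4, Lemmas 3.8, 3.9, Section 10.2]{AB}}]\label{thm:AB}
The $A$-polynomial is an oriented Tutte invariant on $\mR$. It satisfies reciprocity, and duality at $q=3$.
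\end{thm}

A regular oriented matroid has $q^{\rk(N)}$ coflows. Hence $\Ap_N(1,y,z)=1$, and $\Ap_N$ has degree at most $\rk(N)$ in $q$.

\subsection{Main results}

\begin{thm}\label{thm:main}
There is an oriented Tutte invariant $\Ap$, defined on all oriented matroids, such that:
\begin{enumerate}[(i)]
\item if $N$ is regular, then $\Ap_N$ is the $A$-polynomial~\eqref{eq:defA};
\item $\Ap_N(1,y,z)=1$, and $\Ap_N$ has degree at most $\rk(N)$ in $q$;
\item $\Ap$ satisfies reciprocity and detects cyclicity;
\item $\Ap$ satisfies duality at $q=-1$ and at $q=3$.
\end{enumerate}
In particular the identities~\eqref{eq:three}--\eqref{eq:recip} hold for every oriented matroid.
\end{thm}

\begin{thm}\label{thm:selfdual}
There is a unique oriented Tutte invariant $\Dp$, defined on all oriented matroids, such that:
\begin{enumerate}[(i)]
\item $\Dp$ satisfies the duality relation~\eqref{eq:duality} identically in $q$;
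\item $\Dp$ detects cyclicity;
\item if $N$ is non-empty, then $\sum_{F\subseteq E}q^{\rk(N_{/F})}\chi^>_{N_{|F}}(q)\,\chi^>_{N_{/F}}(1/q)=0$;
\item if $N$ is irreducible, then $\sum_{T\subseteq E}(-1)^{|T|}\chi^>_{{}_{-T}N}(q)$ has degree at most $(\rk(N)+1)/2$.
\end{enumerate}
For each $N$, the coefficients of $\Dp_N(q,y,z)$ in $y,z$ are non-negative for all large real $q$. If $N$ comes from a series-parallel network and $q\equiv3\pmod 4$ is prime, then $\Dp_N(q,y,z)$ is given by the sum~\eqref{eq:defA}, with $B$ replaced by the set of non-zero squares modulo $q$.
\end{thm}

Condition (iii) is an oriented version of the kernel identity for characteristic polynomials, which underlies the Kazhdan--Lusztig polynomial of a matroid~\cite{EPW}. The next result explains why two different invariants are needed.

\begin{thm}\label{thm:limits}
Let $\Phi$ be any oriented Tutte invariant on $\mO$ which equals the $A$-polynomial on $\mR$.
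\begin{enumerate}[(i)]
\item If $\Phi$ satisfies duality at a non-zero complex number $q$, then $q\in\{-1,1,3\}$.
\item There is a realizable oriented matroid $M$ of size at most $7$ such that $\chi^>_M(q)<0$ for all large $q$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:Bflows}
There are two digraphs on $7$ vertices which have the same $A$-polynomial, but different numbers of $\ZZ/5\ZZ$-flows with all values in $B=\{1,2\}$. In particular $\Ap_N$ does not determine $\Ap_{N^*}$.
\end{thm}

\section{Parity functions and relations to the Tutte polynomial}\label{sec:parity}
In this section we encode oriented Tutte invariants by simpler objects, and prove Proposition~\ref{prop:Tutte}. Let $\KK$ be a field of characteristic $0$, and let $q\in\KK$ be non-zero.

A function $\sigma$ of oriented matroids is \emph{alternating} if it is invariant under isomorphism and $\sigma({}_{-a}N)=-\sigma(N)$ for all $a\in E$. Reorienting a loop, a coloop, or the whole ground set does not change $N$. So an alternating function vanishes if $N$ has a loop, a coloop, or odd size.

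\begin{defn}
A \emph{parity function of order $q$} on a class is an alternating function $\sigma$ with values in $\KK$ which is multiplicative in the sense of (T1), and satisfies
\begin{equation}\label{eq:parallel}
\sigma(N)=\sigma(N_{/e})-q^{d(e)}\sigma(N_{\sm e})\qquad\text{for every opposite pair }e.
\end{equation}
\end{defn}
Note that~\eqref{eq:parallel} also holds if $e$ is a pair of loops, since both sides vanish.

A \emph{weight} is a function $\{0,1,-1\}\to\KK$. Let $\delta,\delta_+,\delta_-$ be the indicators of $0,1,-1$, let $u=\delta+\delta_++\delta_-$ be the constant function $1$, and let $s=\delta_+-\delta_-$. Then $u,\delta,s$ is a basis of the space of weights. For a weight $v$, put $\check v(x)=v(-x)$.

Given a parity function $\sigma$, let $Z_N=Z_N^\sigma$ be the multilinear form on tuples of weights $w=(w_a)_{a\in E}$ such that
\[Z_N(w)=q^{d(I)}\sigma(N_{\sm I/J})\qquad\text{if $w_a=u$ on $I$, $w_a=\delta$ on $J$, and $w_a=s$ elsewhere.}\]
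We write $Z_N(v)$ if every element has the same weight $v$, and we restrict tuples to minors without change of notation. By~\eqref{eq:d}, these forms are characterized by $Z_N(s)=\sigma(N)$ together with the rules
\begin{equation}\label{eq:rules}
Z_N(w)=q^{d(a)}Z_{N_{\sm a}}(w)\ \text{ if }w_a=u,\qquad\qquad Z_N(w)=Z_{N_{/a}}(w)\ \text{ if }w_a=\delta.
\end{equation}

\begin{lemma}\label{lem:Z}
The forms $Z_N$ have the following properties.
\begin{enumerate}[(a)]
\item They are multiplicative in the sense of (T1).
\item Reorienting an element $a$ has the same effect as replacing $w_a$ by $\check w_a$.
\item If $a$ is a loop, then $Z_N(w)=w_a(0)Z_{N_{\sm a}}(w)$.
\item If $e=\{a,b\}$ is an opposite pair, then $Z_N(w)=Z_{N_{\sm b}}(w')$, where $w'_a=w_a\check w_b$ and the other weights are unchanged.
\end{enumerate}
Conversely, if an isomorphism-invariant family of multilinear forms satisfies~\eqref{eq:rules}, (a), (b) and (d), then $\sigma(N)=Z_N(s)$ is a parity function of order $q$, and $Z=Z^\sigma$.
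\end{lemma}

\begin{proof}
We may assume that all weights are in $\{u,\delta,s\}$. Then (a), (b) and (c) follow at once from the definitions.

In (d), renaming $a$ as $b$ gives an isomorphism from ${}_{-a}N_{\sm b}$ to $N_{\sm a}$. So by (b) the statement is symmetric in $a$ and $b$. If $w_b=u$, it follows from~\eqref{eq:rules} because $b$ is not a coloop. If $w_a=\delta$, both sides equal $w_b(0)Z_{N_{/e}}(w)$ because $b$ is a loop of $N_{/a}$. By symmetry, only the case $w_a=w_b=s$ remains, and then $w_a'=\delta-u$. Let $I$ and $J$ be the sets of elements of weight $u$ and $\delta$, and let $M=N_{\sm I/J}$. The two sides are
\[q^{d(I)}\sigma(M)\qquad\text{and}\qquad q^{d(I)}\big(\sigma(M_{/e})-q^{d_M(e)}\sigma(M_{\sm e})\big).\]
They are equal because $e$ is an opposite pair or a pair of loops in $M$.

For the converse, $\sigma$ is alternating by (b), and (d) with all weights equal to $s$ gives~\eqref{eq:parallel}.
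\end{proof}

Since $s=\delta_+-\delta_-=(\delta+\delta_+)-(\delta+\delta_-)$, property (b) gives
\begin{equation}\label{eq:signed}
\sigma(N)=\sum_{T\subseteq E}(-1)^{|T|}Z_{{}_{-T}N}(\delta_+)=\sum_{T\subseteq E}(-1)^{|T|}Z_{{}_{-T}N}(\delta+\delta_+).
\end{equation}

We call a parity function \emph{polynomial} if its order $q$ is an indeterminate and its values are in $\QQ[q]$. Substituting a non-zero element $t$ of a field for $q$ then gives a parity function $\sigma_t$ of order $t$.

\begin{prop}\label{prop:bijection}
On any class, the formula $\Phi_N=Z_N^\sigma(\delta+y\delta_++z\delta_-)$ defines a bijection between polynomial parity functions and oriented Tutte invariants. Under this bijection, $\chi_N^>=Z^\sigma_N(\delta_+)$ and $\chi_N^\geq=Z^\sigma_N(\delta+\delta_+)$.
\end{prop}

\begin{proof}
Let $\sigma$ be given and let $v=\delta+y\delta_++z\delta_-$. Multilinearity, \eqref{eq:rules} and Lemma~\ref{lem:Z}(b) give (T4) and the formulas for $\chi^>$ and $\chi^\geq$. Properties (T1)--(T3) follow from Lemma~\ref{lem:Z} and the identities
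\begin{equation}\label{eq:vv}
v+\check v=(y+z)\,u+(2-y-z)\,\delta,\qquad\qquad v\check v=yz\,u+(1-yz)\,\delta.
\end{equation}
The map $\sigma\mapsto\Phi$ is injective by~\eqref{eq:signed}.

Now let $\Phi$ be an oriented Tutte invariant. Let $Z_N$ be the multilinear form with value $\chi^>_{{}_{-T}N_{/R}}$ when the weight is $\delta$ on $R$, $\delta_-$ on $T$, and $\delta_+$ elsewhere. By (T4), $\Phi_N=Z_N(v)$, and $\Phi_N$ has total degree at most $|E|$ in $y,z$. So the coefficient of $y^{|E|}z^0$ in (T2) reads
\[\chi^>_N+\chi^>_{{}_{-a}N}+\chi^>_{N_{/a}}=q^{d(a)}\chi^>_{N_{\sm a}}.\]
Applied to the oriented matroids ${}_{-T}N_{/R}$, this gives the first rule in~\eqref{eq:rules}. The second rule holds by construction. The function $\sigma(N)=Z_N(s)=[y^{|E|}]\Phi_N(q,y,-y)$ is alternating by construction, is multiplicative by (T1), and satisfies~\eqref{eq:parallel} by (T3). Hence $Z=Z^\sigma$.
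\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Tutte}]
The symmetry follows from Lemma~\ref{lem:Z}(b) and ${}_{-E}N=N$. Expanding $Z_N(yu+(1-y)\delta)$ gives the sum~\eqref{eq:Potts}, which proves the first identity in~\eqref{eq:three}. By Lemma~\ref{lem:Z}, passing to $\overleftrightarrow N$ replaces the weight $v$ by $v\check v$, and averaging over reorientations replaces it by $(v+\check v)/2$. So the other two identities follow from~\eqref{eq:vv}. Lastly, put $\delta_\geq=\delta+\delta_+$ and $\delta_\leq=\delta+\delta_-$. Then~\eqref{eq:exp1}--\eqref{eq:exp3} are the multilinear expansions of $Z_N$ at the weights
\[u+y\delta_++z\delta_-,\qquad u+y\delta_\geq+z\delta_\leq,\qquad \delta+y\delta_\geq+z\delta_\leq.\qedhere\]
\end{proof}

\begin{example}
Let $N$ be the acyclic orientation of $U_{2,4}$ given by four vectors $x_1,\ldots,x_4$ in an open half-plane, listed by increasing angle. The vectors $x_2,x_3,x_4,-x_1$ give an isomorphic oriented matroid, so $\sigma(N)=0$ for every parity function. Deleting one element and contracting another gives a parallel pair. It is an opposite pair in $4$ cases, with $\sigma=1-q$, and $\sigma=q-1$ in the other $8$ cases. Hence every oriented Tutte invariant satisfies
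\[\Phi_N=1+4(q-1)t^3+(q-1)(q-3)t^4+(q-1)\,t(1-t)(y-z)^2,\qquad\text{where }t=\frac{y+z}{2}.\]
In particular $\chi^>_N(q)=(q-1)(q-7)/16$, which equals $1$ at $q=-1$.
\end{example}

\section{Reciprocity and duality for parity functions}\label{sec:recip}
In this section we express the properties~\eqref{eq:detect}, \eqref{eq:recip} and~\eqref{eq:duality} in terms of parity functions.

\subsection{Two parity functions}
The function $\epsilon(N)=\ONE_{E=\emptyset}$ is a parity function of order $1$, with $Z^\epsilon_N(w)=\prod_a w_a(0)$. Our second example is the signed count of covectors without zeros,
\[\eta(N)=(-1)^{\rk(N)}\sum_{X\in\mL(N)}~\prod_{a\in E}X_a.\]
Its absolute value is Lawrence's odd-even invariant~\cite{KL}. Pairing $X$ with $-X$ shows that $\eta(N)$ is even if $N$ is non-empty.

\begin{lemma}\label{lem:eta}
The function $\eta$ is a parity function of order $-1$ on $\mO$, and
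\begin{equation}\label{eq:Zeta}
Z_N^\eta(w)=\sum_{X\in\mL(N)}(-1)^{\rk(N)-\rk(X^0)}\prod_{a\in E}w_a(X_a).
\end{equation}
In particular, $Z^\eta_N(\delta_+)=(-1)^{\rk(N)}\ONE_{N\text{ acyclic}}$ and $Z^\eta_N(\delta+\delta_+)=\ONE_{N\text{ totally cyclic}}$.
\end{lemma}

\begin{proof}
We apply the converse part of Lemma~\ref{lem:Z} to the right-hand side of~\eqref{eq:Zeta}. Properties (a), (b) and the second rule in~\eqref{eq:rules} are clear. Property (d) holds because $X_b=-X_a$ for an opposite pair.

For the first rule, fix $Y\in\mL(N_{\sm a})$ and let $G=Y^0$. We must show that the sum of $(-1)^{\rk(X^0)}$ over the covectors $X$ of $N$ extending $Y$ is $(-1)^{\rk(G)}$. If $a$ is in the closure of $G$, the only extension has $X_a=0$, and $\rk(X^0)=\rk(G)$. Otherwise $G$ is a flat of $N$, so it is the zero set of a covector $V$. If there is an extension with $X_a=0$, then composing it with $\pm V$ gives extensions with $X_a=\pm1$. If there are extensions with $X_a=1$ and with $X_a=-1$, then elimination gives one with $X_a=0$. Thus either there is a single extension, with zero set $G$, or there are three, with zero sets of ranks $\rk(G)$, $\rk(G)$ and $\rk(G)+1$. In both cases the sum is $(-1)^{\rk(G)}$.

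The last statement follows from~\eqref{eq:Zeta} and~\eqref{eq:Euler}.
\end{proof}

\subsection{A product}
For parity functions $\sigma,\tau$ of orders $p,q$ on the same class, define
\[(\sigma\star\tau)(N)=\sum_{F\subseteq E}p^{\rk(N_{/F})}\,\sigma(N_{|F})\,\tau(N_{/F}).\]

\begin{prop}\label{prop:product}
The function $\sigma\star\tau$ is a parity function of order $pq$, and
\begin{equation}\label{eq:product}
Z_N^{\sigma\star\tau}(w)=\sum_{F\subseteq E}p^{\rk(N_{/F})}Z^\sigma_{N_{|F}}(w)\,Z^\tau_{N_{/F}}(w^\circ),\qquad\text{where }w_a^\circ=(u-\delta)w_a.
\end{equation}
The product $\star$ is associative with unit $\epsilon$, and $\eta\star\eta=\epsilon$.
\end{prop}

\begin{proof}
We apply the converse part of Lemma~\ref{lem:Z} to the right-hand side of~\eqref{eq:product}, noting that $s^\circ=s$. Properties (a) and (b) are clear. If $w_a=\delta$, then $w_a^\circ=0$, so only the sets $F$ containing $a$ contribute, and we obtain the sum for $N_{/a}$. Suppose that $w_a=u$, and let $G\subseteq E\sm\{a\}$. The terms $F=G$ and $F=G\cup\{a\}$ are equal to $p^{\rk(N_{/G})}Z^\sigma_{N_{|G}}(w)$ multiplied respectively by
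\[q^{d(a)}Z^\tau_{N_{\sm a/G}}(w^\circ)-Z^\tau_{N_{/G/a}}(w^\circ)\qquad\text{and}\qquad Z^\tau_{N_{/G/a}}(w^\circ).\]
Since $\rk(N_{/G})=\rk(N_{\sm a/G})+d(a)$, they add up to $(pq)^{d(a)}$ times the term $G$ for $N_{\sm a}$. This proves~\eqref{eq:rules}.

For (d), let $\{a,b\}$ be an opposite pair. If $F$ contains exactly one of $a,b$, then the other is a loop of $N_{/F}$, and the term vanishes by Lemma~\ref{lem:Z}(c). Every other term equals the term $F\sm\{b\}$ for $(N_{\sm b},w')$. Indeed, this follows from Lemma~\ref{lem:Z}(d) applied to $N_{|F}$ or to $N_{/F}$, unless $a,b$ are loops of $N_{/F}$, in which case both terms vanish.

If $\rho$ has order $o$, then both $(\rho\star\sigma)\star\tau$ and $\rho\star(\sigma\star\tau)$ take the value
\[\sum_{F\subseteq G\subseteq E}o^{\rk(N_{/F})}p^{\rk(N_{/G})}\rho(N_{|F})\,\sigma\big((N_{|G})_{/F}\big)\,\tau(N_{/G})\]
at $N$, and $\epsilon$ is clearly a unit. Lastly, by~\eqref{eq:product} and Lemma~\ref{lem:eta}, $Z_N^{\eta\star\eta}(\delta+\delta_+)$ is the number of sets $F$ such that $N_{|F}$ is totally cyclic and $N_{/F}$ is acyclic. This number is $1$, so $\eta\star\eta=\epsilon$ by~\eqref{eq:signed}.
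\end{proof}

\subsection{Duality}
Fix the order $q$. Let $m(N)=(-1)^{|E|/2}q^{\rk(N)-|E|/2}$ if $|E|$ is even, and $m(N)=1$ otherwise, so that $m(N)m(N^*)=1$. For an alternating function $\sigma$, put $\sigma^\vee(N)=m(N)\sigma(N^*)$. We call $\sigma$ \emph{self-dual} if $\sigma^\vee=\sigma$.

Clearly $\epsilon$ is self-dual. So is $\eta$: the totally cyclic reorientations of $N$ are the acyclic reorientations of $N^*$, so the two formulas in~\eqref{eq:signed} give $\eta(N)=(-1)^{\rk(N^*)}\eta(N^*)$.

\begin{prop}\label{prop:dictionary}
Let $\Phi$ be an oriented Tutte invariant on a class, with parity function $\sigma$.
\begin{enumerate}[(a)]
\item $\Phi_N(1,y,z)=1$ for all $N$ if and only if $\sigma_1=\epsilon$.
\item $\Phi$ detects cyclicity if and only if $\sigma_{-1}=\eta$.
\item $\Phi$ satisfies reciprocity if and only if $\sigma_{-q}=\eta\star\sigma$.
\item $\Phi$ satisfies duality at $q$ (a non-zero number, or the indeterminate) if and only if $\sigma_q$ is self-dual.
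\end{enumerate}
\end{prop}

\begin{proof}
By~\eqref{eq:signed}, a parity function is determined by the values $Z_N(\delta+\delta_+)$. Together with Lemma~\ref{lem:eta}, this gives (a) and (b). It also gives (c), because by~\eqref{eq:product} the two sides of~\eqref{eq:recip} are these values for $\sigma_{-q}$ and for $\eta\star\sigma$.

For (d), let $g=\omega-\bar\omega$, so that $g^2=-q$. Let $w\mapsto\widehat w$ be the linear map on weights given by $\widehat u=q\delta$, $\widehat\delta=u$ and $\widehat s=gs$. It sends $v=\delta+y\delta_++z\delta_-$ to the weight with values $\Delta$, $1+\omega y+\bar\omega z$ and $1+\bar\omega y+\omega z$ at $0$, $1$ and $-1$. So~\eqref{eq:duality} is the case $w=v$ of
\begin{equation}\label{eq:MW}
Z_N(w)=q^{-\rk(N^*)}Z_{N^*}(\widehat w).
\end{equation}
When all elements have the same weight, both sides are homogeneous polynomials of degree $|E|$ in the three values of that weight. Hence the case $w=v$ implies the case $w=s$, which is self-duality.

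Conversely, assume self-duality. Take $w$ equal to $u$ on $I$, to $\delta$ on $J$ and to $s$ elsewhere, and let $M=N_{\sm I/J}$. Then
\[Z_{N^*}(\widehat w)=q^{|I|+d_{N^*}(J)}g^{|E\sm(I\cup J)|}\sigma_q(M^*)=q^{|I|+d_{N^*}(J)+\rk(M^*)}\sigma_q(M).\]
Since $d_{N^*}(J)=|J|-\rk(J)$, the last exponent is $|E|-\rk(N_{\sm I})=\rk(N^*)+d(I)$. This proves~\eqref{eq:MW} on a basis, hence for all $w$.
\end{proof}

\section{Proof of the existence of the extension}\label{sec:existence}
In this section we prove Theorem~\ref{thm:main}. We first determine which values of a parity function can be chosen freely.

\subsection{Extending parity functions}
Let $e$ be a parallel or series pair of $N$, of sign $\varepsilon_e$. Put $\lambda_e=1$ for a parallel pair and $\lambda_e=q$ for a series pair. (A set which is both is regarded as two distinct pairs.) Consider the rule
\begin{equation}\label{eq:pair}
\sigma(N)=\varepsilon_e\Big(\lambda_e\,\sigma(N_{/e})-\lambda_e^{-1}q^{d(e)}\,\sigma(N_{\sm e})\Big).
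\end{equation}
For an alternating function, the rule for parallel pairs is equivalent to~\eqref{eq:parallel}.

Moreover, \emph{$\sigma$ satisfies the rule for series pairs if and only if $\sigma^\vee$ satisfies the rule for parallel pairs.} Indeed, let $e$ be a series pair of $N$. We may assume that $|E|$ is even. Then
\[d(e)=1,\qquad d_{N^*}(e)=2-\rk(e),\qquad m(N_{\sm e})=-m(N),\qquad m(N_{/e})=-q^{1-\rk(e)}m(N).\]
Since $\sigma^\vee(M^*)=\sigma(M)/m(M)$ for all $M$, the rule for $\sigma^\vee$ at the parallel pair $e$ of $N^*$ becomes, after multiplication by $m(N)$,
\[\sigma(N)=\varepsilon_e\big(q\,\sigma(N_{/e})-\sigma(N_{\sm e})\big),\]
which is~\eqref{eq:pair}. In particular, a self-dual parity function satisfies~\eqref{eq:pair} for both kinds of pairs. This gives the following lemma.

\begin{lemma}\label{lem:forced}
Suppose that two parity functions of the same order agree on the proper minors of $N$. If $N$ is not prime, they agree on $N$. If both are self-dual and $N$ is not irreducible, they agree on $N$.
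\end{lemma}

The next lemma says that there is no other constraint.

\begin{lemma}\label{lem:free}
Let $n\geq1$, and let $\sigma$ be a parity function of order $q$ on $\mO_{n-1}$.
\begin{enumerate}[(a)]
\item For any alternating function on the prime oriented matroids of size $n$, there is a unique parity function of order $q$ on $\mO_n$ extending both this function and $\sigma$.
\item Suppose that $\sigma$ is self-dual. For any self-dual alternating function on the irreducible oriented matroids of size $n$, there is a unique self-dual parity function of order $q$ on $\mO_n$ extending both this function and $\sigma$.
\end{enumerate}
If $q$ is an indeterminate and all the given values are polynomials, so are the new values. The same is true for polynomials with integer coefficients, and for polynomials of degree at most the rank.
\end{lemma}

\begin{proof}
In case (a) we use only parallel pairs, and in case (b) we use both kinds. Let $N$ have size $n$. A \emph{reduction} of $N$ is either a product $\sigma(N_1)\sigma(N_2)$, where $N=N_1\oplus N_2$ with $N_1,N_2$ non-empty, or the right-hand side of~\eqref{eq:pair} for a pair $e$. Each reduction changes sign when an element is reoriented. We claim that all the reductions of $N$ are equal.

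Suppose that $N$ is disconnected. Each pair lies in a connected component, which has size less than $n$ and so satisfies~\eqref{eq:pair}. Hence every reduction equals the product of the values of $\sigma$ on the components. Now suppose that $N$ is connected, and let $e,f$ be distinct pairs.

\emph{Case 1: $e$ and $f$ have the same elements.} This set is both a circuit and a cocircuit, hence a component, so $n=2$. The two signs are opposite by orthogonality. If $e$ is the parallel pair, both reductions equal $\varepsilon_e(1-q)$.

\emph{Case 2: $e=\{a,b\}$ and $f=\{a,c\}$ with $b\neq c$.} A circuit and a cocircuit cannot share exactly one element, so the pairs are of the same kind. After a reorientation, they have the same sign. Exchanging $b$ and $c$ is then an automorphism of $N$ mapping $e$ to $f$, so the reductions agree.

\emph{Case 3: $e$ and $f$ are disjoint.} In each of $N_{/e}$ and $N_{\sm e}$, either $f$ is a pair of the same kind and sign, or it has become two loops (if it was parallel) or two coloops (if it was a series pair). In these degenerate cases~\eqref{eq:pair} still holds with the original $\varepsilon_f$ and $\lambda_f$. Indeed both sides vanish, because deleting and contracting $f$ give the same minor, and $d(f)$ is $0$ for two loops and $2$ for two coloops. Using~\eqref{eq:d}, the reduction along $e$ is therefore $\varepsilon_e\varepsilon_f$ times
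\[\lambda_e\lambda_f\,\sigma(N_{/e/f})-\frac{\lambda_e}{\lambda_f}q^{d(f)}\sigma(N_{\sm f/e})-\frac{\lambda_f}{\lambda_e}q^{d(e)}\sigma(N_{\sm e/f})+\frac{q^{d(e\cup f)}}{\lambda_e\lambda_f}\sigma(N_{\sm e\sm f}).\]
This is symmetric in $e$ and $f$, which proves the claim.

Define $\sigma(N)$ as the common value of the reductions if there are any, and as the prescribed value otherwise. This is the unique extension which is alternating, is multiplicative and satisfies~\eqref{eq:pair} for the pairs in use. This proves (a). In case (b), the function $\sigma^\vee$ has the same properties and extends the same data, so $\sigma^\vee=\sigma$. The last assertions are read off from the reductions, using $\rk(N_{/e})<\rk(N)$ for a series pair.
\end{proof}

\subsection{The admissible extensions}
An \emph{admissible extension} is an oriented Tutte invariant $\Phi$ on $\mO$ which equals the $A$-polynomial on $\mR$ and satisfies $\Phi_N(1,y,z)=1$, reciprocity, and duality at $q=3$.

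\begin{thm}\label{thm:classification}
The admissible extensions are in bijection with the pairs $(\theta_0,Q)$, where
\begin{itemize}
\item $\theta_0$ is an alternating function on the non-regular irreducible oriented matroids, with values in $\QQ$, which is self-dual for the order $3$;
\item $N\mapsto Q_N$ is an alternating function on the non-regular prime oriented matroids, with values in $\QQ[t]$.
\end{itemize}
The bijection is given by the recursion~\eqref{eq:solution} below.
\end{thm}

\begin{proof}
Let $\alpha$ be the parity function of the $A$-polynomial on $\mR$. By Theorem~\ref{thm:AB} and Proposition~\ref{prop:dictionary}, we have $\alpha_1=\epsilon$ and $\alpha_{-q}=\eta\star\alpha$, and $\alpha_3$ is self-dual.

By Lemma~\ref{lem:free}(b), for each $\theta_0$ there is a unique self-dual parity function $\theta$ of order $3$ on $\mO$ which equals $\alpha_3$ on the regular irreducible oriented matroids and $\theta_0$ on the other irreducible ones. By Lemma~\ref{lem:forced} and induction, $\theta=\alpha_3$ on $\mR$. Every self-dual extension of $\alpha_3$ with values in $\QQ$ arises in this way. By Proposition~\ref{prop:dictionary}, it remains to find, for a fixed $\theta$, all the polynomial parity functions $\sigma$ on $\mO$ such that
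\begin{equation}\label{eq:conditions}
\sigma=\alpha\text{ on }\mR,\qquad \sigma_1=\epsilon,\qquad\sigma_3=\theta,\qquad\sigma_{-q}=\eta\star\sigma.
\end{equation}

Suppose that $\sigma$ is defined and satisfies~\eqref{eq:conditions} on $\mO_{n-1}$, which is trivially the case for $n=1$. By Lemma~\ref{lem:free}(a), we must choose its values on the prime oriented matroids of size $n$. By Proposition~\ref{prop:product}, each equation in~\eqref{eq:conditions} compares two parity functions of the same order. So by Lemma~\ref{lem:forced}, whatever we choose, \eqref{eq:conditions} holds at the non-prime oriented matroids of size $n$. If $N$ is prime and regular, we must take $\sigma(N)=\alpha(N)$. Then~\eqref{eq:conditions} holds at $N$, since all the minors of $N$ are regular.

Let $N$ be prime and non-regular, of size $n$ and rank $r$. The conditions on $P=\sigma(N)$ are
\begin{equation}\label{eq:conditionsP}
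P(-q)-(-1)^rP(q)=H_N(q),\qquad P(1)=0,\qquad P(3)=\theta(N),
\end{equation}
where
\[H_N(q)=\sum_{\emptyset\neq F\subseteq E}(-1)^{\rk(N_{/F})}\,\eta(N_{|F})\,\sigma(N_{/F})\]
is already known, and is an alternating function of $N$. The key point is that
\begin{equation}\label{eq:Hparity}
(-1)^rH_N(q)+H_N(-q)=0.
\end{equation}
To prove this, let $\sigma'$ be the extension of $\sigma$ to $\mO_n$ which vanishes on all prime oriented matroids of size $n$, and let $\tau=\eta\star\sigma'$. Then $\tau(N)=H_N(q)$, and $\tau=\sigma_{-q}$ on $\mO_{n-1}$. So the left-hand side of~\eqref{eq:Hparity} is $(\eta\star\tau)(N)$. Since $\eta\star\eta=\epsilon$, it equals $\sigma'(N)=0$.

By~\eqref{eq:Hparity}, the polynomial $P_0=(-1)^{r+1}H_N/2$ solves the first equation of~\eqref{eq:conditionsP}. The general solution is $P_0(q)+q^jV(q^2)$, where $V\in\QQ[t]$ and $j\in\{0,1\}$ has the parity of $r$. The two other conditions prescribe $V(1)$ and $V(9)$. Hence the solutions of~\eqref{eq:conditionsP} are exactly the polynomials
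\begin{equation}\label{eq:solution}
\sigma(N)=P_0(q)+q^j\left(P_0(1)\,\frac{q^2-9}{8}+\frac{\theta(N)-P_0(3)}{3^j}\cdot\frac{q^2-1}{8}+(q^2-1)(q^2-9)\,Q_N(q^2)\right)
\end{equation}
with $Q_N\in\QQ[t]$. This is an alternating function of $N$ if and only if $Q_N$ is, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Ap$ be the admissible extension given by $\theta_0=0$ and $Q=0$, and let $\sigma$ be its parity function. Setting $q=1$ in~\eqref{eq:conditions} gives $\sigma_{-1}=\eta\star\epsilon=\eta$. Since $\eta$ is self-dual, Proposition~\ref{prop:dictionary} shows that $\Ap$ detects cyclicity and satisfies duality at $q=-1$.

It remains to bound the degree. We show by induction that $\deg\sigma(N)\leq\rk(N)$. This is known for regular $N$, and follows from Lemma~\ref{lem:free} for non-prime $N$. A non-regular oriented matroid has rank $r\geq2$, so $j+2\leq r$ and~\eqref{eq:solution} has degree at most $r$. Finally, $\Ap_N$ is a combination of the polynomials $q^{d(I)}\sigma(N_{\sm I/J})$ with coefficients in $\QQ[y,z]$, and these have degree at most $\rk(N)-\rk(J)$.
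\end{proof}

\begin{example}\label{ex:U36}
Let $N$ be represented by the vectors $(1,i,i^2)$ for $1\leq i\leq6$. It is irreducible and non-regular. Its covectors without zeros are the sign sequences with at most two sign changes, which gives $\eta(N)=4$. For $\emptyset\neq F\neq E$, either $N_{|F}$ has a coloop or $N_{/F}$ has a loop. Hence $H_N=4$, and~\eqref{eq:solution} with $\theta_0=0$ and $Q=0$ gives $\sigma(N)=(q-1)(q-3)(q+4)/6$.
\end{example}

\section{A self-dual Tutte polynomial}\label{sec:selfdual}
In this section we prove Theorem~\ref{thm:selfdual}. The substitution $q\mapsto1/q$ now plays the role of $q\mapsto-q$.

\subsection{Existence and uniqueness}
Let $\kappa$ denote the parity function that we seek. By~\eqref{eq:product}, the sum in condition (iii) is the value $Z_N(\delta_+)$ for $\kappa\star\kappa_{1/q}$. So by~\eqref{eq:signed} and Proposition~\ref{prop:dictionary}, the existence and uniqueness of $\Dp$ follow from the next result.

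\begin{prop}\label{prop:kappa}
There is a unique self-dual polynomial parity function $\kappa$ on $\mO$ such that $\kappa_{-1}=\eta$, $\kappa\star\kappa_{1/q}=\epsilon$, and $\deg\kappa(N)\leq(\rk(N)+1)/2$ for all irreducible $N$. Moreover $\kappa_1=\epsilon$, and for all $N$ the polynomial $\kappa(N)$ has integer coefficients and degree at most $\rk(N)$.
\end{prop}

\begin{proof}
We prove the statement on $\mO_n$ by induction, the case $n=0$ being trivial. Suppose that $\kappa$ is given on $\mO_{n-1}$, and write $\kappa^\dagger(M)=q^{\rk(M)}\kappa_{1/q}(M)$. Let $N$ have size $n$ and rank $r$. For any polynomial parity function extending $\kappa$ to $\mO_n$,
\begin{equation}\label{eq:G}
(\kappa\star\kappa_{1/q})(N)=\kappa(N)+\kappa^\dagger(N)+G_N(q),\qquad\text{where } G_N=\sum_{\emptyset\neq F\subsetneq E}\kappa(N_{|F})\,\kappa^\dagger(N_{/F}).
\end{equation}
The polynomial $G_N\in\ZZ[q]$ is already known, is an alternating function of $N$, and satisfies $G_N(1)=0$. We claim that
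\begin{equation}\label{eq:Gsym}
G_N(q)=q^rG_N(1/q)\qquad\text{and}\qquad G_N=m(N)\,G_{N^*}.
\end{equation}

For the first identity, choose any extension by Lemma~\ref{lem:free}. Let $\pi=\kappa\star\kappa_{1/q}$ and $\pi'=\kappa_{1/q}\star\kappa$. These are exchanged by $q\mapsto1/q$, and both equal $\epsilon$ on $\mO_{n-1}$. Evaluating $\pi\star\kappa=\kappa\star\pi'$ at $N$ gives $\pi(N)=q^r\pi'(N)$. Since $\kappa(N)+\kappa^\dagger(N)$ has the same symmetry, so does $G_N$.

For the second identity, we may assume that $n$ is even, and then only the sets $F$ of even size contribute. For these, $m(N)=m(N_{|F})\,m(N_{/F})$. Substituting $1/q$ for $q$ in $\kappa(M)=m(M)\kappa(M^*)$ and multiplying by $q^{\rk(M)}$ gives $\kappa^\dagger(M)=m(M)\kappa^\dagger(M^*)$. So, with $F'=E\sm F$,
\[G_N=m(N)\sum_{\emptyset\neq F'\subsetneq E}\kappa^\dagger\big((N^*)_{|F'}\big)\,\kappa\big((N^*)_{/F'}\big)=m(N)\,q^{n-r}G_{N^*}(1/q)=m(N)\,G_{N^*}.\]

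Now let $N$ be irreducible. The conditions on $P=\kappa(N)$ are
\begin{equation}\label{eq:KL}
P(q)+q^rP(1/q)=-G_N(q),\qquad\deg P\leq\frac{r+1}{2},\qquad P(-1)=\eta(N).
\end{equation}
There is at most one solution, even among Laurent polynomials. Indeed, by the first two conditions the difference of two solutions is zero if $r$ is even, and is a constant multiple of $(q-1)q^{(r-1)/2}$ if $r$ is odd. The third condition forces this constant to vanish.

To find a solution, write $G_N=\sum_i g_iq^i$ and put
\[P_0=-\sum_{i<r/2}g_iq^i-\tfrac12\,g_{r/2}\,q^{r/2},\]
where the last term is omitted if $r$ is odd. By~\eqref{eq:Gsym}, $P_0$ satisfies the first two conditions. In particular $2P_0(1)=-G_N(1)=0$. It follows that $P_0\in\ZZ[q]$ and that $P_0(-1)$ is even. If $r$ is even, then $\eta\star\eta=\epsilon$ gives $G_N(-1)=-2\eta(N)$, so $P=P_0$ is a solution. If $r$ is odd, we take
\[P=P_0+\frac{\eta(N)-P_0(-1)}{2}\,(1-q)(-q)^{(r-1)/2}.\]
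In both cases $P\in\ZZ[q]$, $P(1)=0$ and $\deg P\leq r$.

Call this solution $P_N$. By uniqueness, it is an alternating function of $N$. By~\eqref{eq:Gsym} and the self-duality of $\eta$, the Laurent polynomial $m(N)P_{N^*}$ also solves~\eqref{eq:KL}, so $N\mapsto P_N$ is self-dual. Lemma~\ref{lem:free}(b) now gives a unique self-dual extension $\kappa$ to $\mO_n$ with these values. Its values are integer polynomials of degree at most the rank. By Lemma~\ref{lem:forced}, $\kappa_1=\epsilon$ and $\kappa_{-1}=\eta$ on $\mO_n$.

It remains to check that $\pi=\kappa\star\kappa_{1/q}$ vanishes at every $N$ of size $n$. This holds by construction if $N$ is irreducible. It holds if $N$ is not prime, by Lemma~\ref{lem:forced} applied to $\pi$ and $\epsilon$. In the remaining case $N^*$ is not prime, and $\pi(N)=m(N)\pi(N^*)=0$ by~\eqref{eq:G} and~\eqref{eq:Gsym}.
\end{proof}

\begin{example}
Let $N$ be any uniform oriented matroid whose rank $r$ and corank are both at least $2$. Then $G_N=0$. So $\kappa(N)=0$ if $r$ is even, and $\kappa(N)=\frac12\eta(N)(1-q)(-q)^{(r-1)/2}$ if $r$ is odd. In Example~\ref{ex:U36} this gives $\kappa(N)=2q(q-1)$.
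\end{example}

\subsection{Positivity and quadratic residues}

\begin{proof}[End of the proof of Theorem~\ref{thm:selfdual}]
We first observe that $\deg\kappa(M)<\rk(M)$ if $M$ is non-empty and \emph{simple}, that is, without loops or parallel pairs. We may assume that $M$ is connected and is not a single coloop, so that its rank $r$ is at least $2$. If $M$ is irreducible, then $\deg\kappa(M)\leq(r+1)/2<r$. Otherwise $M$ has a series pair $e$, and $\kappa(M)=\pm(q\,\kappa(M_{/e})-\kappa(M_{\sm e}))$ with $\rk(M_{/e})=r-2$ and $\rk(M_{\sm e})=r-1$.

By (T4), the positivity statement follows if each $\chi^>_M=Z^\kappa_M(\delta_+)$ is zero or has a positive leading coefficient. By Lemma~\ref{lem:Z}, $\chi^>_M$ vanishes if $M$ has a loop or an opposite pair, and it is unchanged by deleting one element of a parallel pair of sign $-1$. So we may assume that $M$ is simple, say of size $n$ and rank $r$. Since $\delta_+=(u-\delta+s)/2$,
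\[\chi^>_M=2^{-n}\sum_{I\cap J=\emptyset}(-1)^{|J|}q^{d_M(I)}\kappa(M_{\sm I/J}).\]
The terms with $J\neq\emptyset$ have degree at most $r-\rk(J)<r$. By the observation above, the terms with $J=\emptyset$ have degree less than $r$ unless $I$ is the whole ground set. So the leading term is $2^{-n}q^r$.

Lastly, let $q\equiv3\pmod4$ be prime, and let $\ell$ be the Legendre symbol, which is an odd function. For regular $N$, put
\[Z_N(w)=\sum_{f~q\text{-coflow}}~\prod_{a\in E}w_a\big(\ell(f(a))\big).\]
The $q$-coflows of $N$ form the row space modulo $q$ of a totally unimodular representation, and those of $N^*$ form its orthogonal complement. Hence these forms satisfy~\eqref{eq:rules} and Lemma~\ref{lem:Z}(a), (b), (d), and they come from a parity function $\psi$ of order $q$ on $\mR$. The Fourier transform of $\ell$ is $g\ell$, where $g$ is a Gauss sum with $g^2=-q$. So Poisson summation gives $\psi(N)=q^{-\rk(N^*)}g^{|E|}\psi(N^*)$, as in~\cite{KP}. In other words, $\psi$ is self-dual. The only irreducible minors of a series-parallel network have size $1$, and there $\psi$ and $\kappa_q$ vanish. By Lemma~\ref{lem:forced}, $\psi$ and $\kappa_q$ agree on all the minors of such a network, and hence so do the associated forms.
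\end{proof}

\section{Limits of the $A$-polynomial}\label{sec:limits}
In this section we prove Theorems~\ref{thm:limits} and~\ref{thm:Bflows}.

\subsection{Duality and positivity}
Let $C$ be the oriented matroid of a directed $4$-cycle, and let $P=\alpha(C)$. Every sign sequence except the two constant ones is a covector of $C$, so $\eta(C)=2$. The non-empty proper restrictions of $C$ have coloops, so reciprocity gives $P(q)+P(-q)=2$. We have $P(1)=0$. Moreover $P(3)=6$, since $C$ has six nowhere-zero $3$-coflows, each with two entries $-1$. As $\deg P\leq3$, these facts give
\begin{equation}\label{eq:C4}
\alpha(C)=\frac{q^3-4q+3}{3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
The dual $C^*$ consists of four parallel elements with the same direction, so $\alpha(C^*)=q-1$. Hence
\[\alpha(C)-m(C)\,\alpha(C^*)=\alpha(C)-q(q-1)=\frac{(q^2-1)(q-3)}{3},\]
and (i) follows from Proposition~\ref{prop:dictionary}(d).

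For (ii), let $N$ be represented by the vectors $(1,i,i^2)$ for $1\leq i\leq7$, and let $Z$ denote the forms associated with $\Phi$. For $X\in\{0,1,-1\}^7$, let $\mu(X)$ be the value of $Z_N$ when each $w_a$ is the indicator of $X_a$. This is the strict characteristic polynomial of a reoriented contraction of $N$. For a function $h$ of $X$, put $\langle h\rangle=q^{-3}\sum_X\mu(X)h(X)$. By~\eqref{eq:rules}, for $K\subseteq E$,
\[\Big\langle\prod_{a\in K}w_a(X_a)\Big\rangle=q^{-\rk(K)}Z_{N_{|K}}(w).\]

If $|K|\leq3$, then $N_{|K}$ consists of coloops. For a single coloop, $Z(s)=0$ and $Z(s^2)=q-1$. So a monomial involving exactly $k\leq 3$ variables has mean $(1-1/q)^k$ if all its exponents are even, and mean $0$ otherwise. If $|K|=4$, then $N_{|K}$ is a circuit with alternating signs, obtained from $C$ by reorienting two elements. So $\prod_{a\in K}X_a$ has mean $\alpha(C)/q^3$. For $\Sigma=X_1+\cdots+X_7$, this gives
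\[\langle\Sigma^2\rangle=7(1-1/q),\qquad\langle\Sigma^4\rangle=7(1-1/q)+126(1-1/q)^2+840\,\alpha(C)/q^3.\]
By~\eqref{eq:C4}, $\langle49\Sigma^2-\Sigma^4\rangle$ tends to $343-413=-70$ as $q\to\infty$. But $49\Sigma^2-\Sigma^4\geq0$ for all $X$. So one of the polynomials $\mu(X)$ has a negative leading coefficient.
\end{proof}

\subsection{The number of $B$-flows}
We use a classical fact (see~\cite{Horowitz}): the trace of a word in two $2\times2$ matrices $U,V$ is unchanged when the word is reversed. Indeed, by the Cayley--Hamilton theorem this trace is a polynomial in $\tr U$, $\tr V$, $\tr UV$, $\det U$ and $\det V$, and these are unchanged by transposing both matrices.

\begin{proof}[Proof of Theorem~\ref{thm:Bflows}]
To a cyclic word $W$ in two letters $\sR,\sS$ we associate a graph $G_W$. It consists of a cycle (the rim) with one edge for each letter $\sR$, and one more vertex (the hub). Each letter $\sS$ gives an edge from the hub to the rim vertex lying between the two surrounding letters $\sR$.

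Let $t$ be an even function on $\ZZ/q\ZZ$. Follow a $\ZZ/q\ZZ$-flow $f$ around the rim: each letter $\sR$ records the current value, and each letter $\sS$ changes it by the value on the corresponding edge. Therefore
\begin{equation}\label{eq:trace}
\sum_{f\text{ flow of }G_W}~\prod_{e}t(f(e))=\tr W,\qquad\text{where }\sR=\operatorname{diag}\big(t(x)\big)_x\text{ and }\sS=\big(t(x-x')\big)_{x,x'}.
\end{equation}
Let $U=\sR\sS$ and $V=\sS\sR$, and take $W=U^2V^2UV$ and $W'=VUV^2U^2$. As cyclic words,
\[W=(\sR^2\sS\sR\sS^2)(\sR\sS\sR^2\sS^2)\qquad\text{and}\qquad W'=(\sR^2\sS\sR\sS^2)(\sR^2\sS^2\sR\sS).\]
Both graphs are connected, with $7$ vertices and $12$ edges. By the fact recalled above, $W$ and $W'$ have the same trace on any two-dimensional subspace invariant under $\sR$ and $\sS$.

First let $q\geq2$, and take $t(0)=1$ and $t(x)=y$ for $x\neq0$. The functions which are constant away from $0$ form an invariant subspace of dimension $2$. The functions which vanish at $0$ and have sum $0$ form a complement, on which $\sR$ and $\sS$ are scalars. So $\tr W=\tr W'$. By~\eqref{eq:trace}, the dual matroids of the two graphs have the same Potts polynomial, so the graphs have the same Tutte polynomial. Replace each edge by two opposite arcs. By~\eqref{eq:three}, the two resulting digraphs have the same $A$-polynomial.

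Now let $q=5$. Two opposite arcs with values in $\{1,2\}$ carry a net flow $0$ in two ways, and each of the net flows $\pm1$ in one way. So the numbers of $B$-flows of our digraphs are given by~\eqref{eq:trace} with $t(0)=2$, $t(\pm1)=1$ and $t(\pm2)=0$. The odd functions form an invariant subspace of dimension $2$, on which the traces agree. On the even functions $h$, in the coordinates $h(0),h(1),h(2)$,
\[\sR=\begin{pmatrix}2&0&0\\0&1&0\\0&0&0\end{pmatrix},\qquad\sS=\begin{pmatrix}2&2&0\\1&2&1\\0&1&3\end{pmatrix}.\]
Since $\sR$ kills the last coordinate, we may compute the traces by replacing $\sR$, $\sS$ and $\sS^2$ with their upper left blocks $\left(\begin{smallmatrix}2&0\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}2&2\\1&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}6&8\\4&7\end{smallmatrix}\right)$. The traces of $W$ and $W'$ on the even functions are then
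\[\tr\begin{pmatrix}128&184\\20&30\end{pmatrix}\begin{pmatrix}112&156\\32&46\end{pmatrix}=24724
\quad\text{and}\quad
\tr\begin{pmatrix}128&184\\20&30\end{pmatrix}\begin{pmatrix}128&160\\23&30\end{pmatrix}=24716.\]
So the numbers of $B$-flows differ by $8$. The last statement follows because the number of $B$-flows of $N$ is the coefficient of $y^{|E|}$ in $\Ap_{N^*}(5,y,0)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Choosing an extension}
The extension used in Theorem~\ref{thm:main} sets all the parameters of Theorem~\ref{thm:classification} to zero. This is only a normalization, and it would be interesting to know whether further natural requirements single out one admissible extension. We have not tried to extend the results of~\cite[Section 9]{AB} on cocycle reversal, which concern even values of $q$.

\subsection{A convolution formula}
Applying~\eqref{eq:product} to $\sigma_{-q}=\eta\star\sigma$ lifts reciprocity from the characteristic polynomials to the whole invariant. For every oriented matroid $N$,
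\[\Ap_N(-q,y,z)=\sum_{F\subseteq E}(-1)^{\rk(N_{/F})}\,\Ap_{N_{|F}}(-1,y,z)\,\Ap^{\mathrm{top}}_{N_{/F}}(q,y,z),\]
where $\Ap^{\mathrm{top}}_{N_{/F}}$ is the part of $\Ap_{N_{/F}}$ of total degree $|E\sm F|$ in $y,z$.

\subsection{Interpreting the self-dual polynomial}
For series-parallel networks, $\kappa(N)$ is a quadratic character sum. The conditions of Proposition~\ref{prop:kappa} were chosen by analogy with Poincar\'e duality and square-root cancellation for such sums. We do not know whether the integer coefficients of $\kappa(N)$ have a topological meaning in general. Nor do we know how large $q$ must be for the coefficients of $\Dp_N(q,y,z)$ to be non-negative.

\end{document}
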